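\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Sustained Propagating Domains of Drifting Cells in the Stabilized Kuramoto-Sivashinsky Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the stabilized Kuramoto-Sivashinsky (SKS) equation has exact solutions in which a localized domain of drifting cells travels for ever through a static pattern. In earlier simulations such domains always shrank and vanished. The solutions exist for an open set of parameters near the $k$--$2k$ resonance, on the line and on rings with any sufficiently large number of cells. We obtain their speed, the drift of their cells and the profiles of their two walls, one of which oscillates. The proof uses no numerical computation. Stability is not obtained: in this parameter range the static background is itself unstable.
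\end{abstract}

\maketitle

Driven interfaces often organize into a row of identical cells, which may later lose their left-right symmetry and start to drift \cite{CH}. In directional solidification \cite{FSL}, viscous fingering \cite{RMC} and arrays of liquid columns \cite{BFL}, the drift is frequently confined to a domain that moves through cells at rest. One edge of this domain may leave oscillations behind.

Coullet and Iooss classified the secondary instabilities of such patterns by symmetry \cite{CI}. Propagating domains were then described with phenomenological amplitude and phase equations \cite{CGG,CCF,RP}, and Gil's extension of these models also produces oscillating wakes \cite{Gil}. In all of them the parity-breaking mode is introduced from the start.

No such mode is built into the SKS equation
\begin{equation}
f_t=-\alpha f+f_x^2-f_{xx}-f_{xxxx}. \label{sks}
\end{equation}
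Misbah and Valance found its secondary instabilities for a few cells \cite{MV}. Uniform drift arises from the interaction of the modes $k$ and $2k$ \cite{AGH}, and long-wave modulations of that interaction have been studied in model equations \cite{DPP}. Brunet simulated Eq.~(\ref{sks}) with a few tens of cells and recovered several tertiary states seen in experiments, including the wake behind a drifting domain \cite{Brunet}. The domain itself, however, was only a transient. To our knowledge it has remained open whether Eq.~(\ref{sks}) has a sustained one.

In this paper we construct such a domain. It is a homoclinic orbit of a spatial dynamical system near a Hopf-zero point. Orbits of this kind depend on an effect beyond all orders of perturbation theory \cite{BV,BCS}. The general theory of Baldom\'a, Ib\'a\~nez and Seara yields them provided that a Stokes constant does not vanish \cite{BIS}, a condition that has been verified in examples with computer assistance \cite{BCGS}. We replace that condition by an exact calculation modulo a prime. The first part below gives the setting, the theorem and its proof. The second compares the solutions with simulations and experiments.

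\paragraph{Results}

The flat state has growth rate $\sigma(k)=-\alpha+k^2-k^4$. The modes $k$ and $2k$ are both neutral at $k_0=1/\sqrt5$, $\alpha_0=4/25$. There $\sigma'(k_0)=v_0$ and $\sigma'(2k_0)=-2v_0$, with $v_0=6/(5\sqrt5)$. We describe nearby $(\alpha,k)$ by $\varepsilon>0$ and $\mu$, where
\[
\sigma(k)=\varepsilon,\qquad \sigma(2k)=-m\varepsilon,\qquad m=2-\mu .
\]
To leading order, $\mu=0$ is the threshold of uniform drift. The usual Lyapunov-Schmidt reduction in even functions gives the static cells $f_s(kx)$, with
\[
f_s(\phi)=\frac{\varepsilon}{k^2}\Big(\sqrt m\cos\phi-\frac12\cos2\phi\Big)+O(\varepsilon^2).
\]
We seek solutions that depend on $\xi=x-ct$ and, $2\pi$-periodically, on $kx$. They will have the form
\begin{equation}
f=\frac{\varepsilon}{k^2}\,\mathrm{Re}\Big[A(\xi)e^{ikx}+\frac12B(\xi)e^{2ikx}\Big]+O(\varepsilon^2). \label{form}
\end{equation}
The local wave number is $k+\partial_\xi\arg A$, and a cell is one turn of the phase of $Ae^{ikx}$. Set
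\[
c_0=\sqrt2\,v_0=\frac{6\sqrt{10}}{25},\qquad \ell=\frac{7c_0}{|\mu|\varepsilon}.
\]

\medskip\noindent\textbf{Theorem.} {\itshape Let $|\mu|>0$ be small enough and let $0<\varepsilon<\varepsilon_0(\mu)$, where $\varepsilon_0>0$ is locally uniform in $\mu$. Write $o(1)$ for terms that vanish as $\mu\to0$.

(a) For some $c=c_0+O(\mu)$, Eq.~(\ref{sks}) has a smooth solution of the form (\ref{form}) that converges exponentially to translates $f_s(kx+\phi_\pm)$ of the static cells as $\xi\to\pm\infty$, and that has the following shape.

(b) Equation (\ref{sks}) has an exact pattern of asymmetric cells with wave number $k+\Delta$ and drift speed $V_d$, where
\[
\Delta=\frac{\mu\varepsilon}{2v_0}+O(\varepsilon^2),\qquad V_d=\frac{c\Delta}{k+\Delta}.
\]
On a core whose length divided by $\ell$ tends to infinity as $\mu\to0$, the amplitudes $(A,B)$ differ from those of this pattern by $o(|\mu|)$, up to a local translation of the cells. In the two walls of the core the local wave number is
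\begin{equation}
k+\Delta\Big[\frac{1+\tanh s}{2}+o(1)\Big],\qquad
k+\Delta\Big[\frac{1-\tanh s}{2}+\frac{\sqrt2}{3}\sech s\,\cos\vartheta+o(1)\Big]. \label{walls}
\end{equation}
Here $s=-\mathrm{sgn}(\mu)(\xi-\xi_{\rm wall})/\ell$ is bounded, and at fixed $x$ the phase $\vartheta$ advances at the rate $\frac{2\sqrt7}{3}\varepsilon(1+o(1))$.

(c) For every sufficiently large $N$ there is a ring carrying a solution with $N$ cells and exactly one such domain. The domain circulates for ever at a constant speed $c_0+O(\mu)$, and its length stays bounded as $N\to\infty$.

(d) At the speed of (a), there are uncountably many non-periodic trains of such domains on the line.}
\medskip

The proof has six steps. Steps 1 and 2 reduce the problem to a three-dimensional flow with a static and a drifting equilibrium. Steps 3 and 4 show that the orbit leaving the first narrowly misses the second. Step 5 brings this orbit back, and Step 6 treats rings and trains. The letter $K$ denotes constants independent of the small parameters.

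\medskip\noindent\emph{1. Spatial dynamics.}
We follow the approach of Eckmann and Wayne \cite{EW}. Write $f=U(\xi,\varphi)$ with $\varphi=ckt$, so that $kx=k\xi+\varphi$. Then
\[
U_{\xi\xi\xi\xi}+U_{\xi\xi}-cU_\xi+\alpha U+ck\,U_\varphi=U_\xi^2 .
\]
We regard this as a first-order system in $\xi$ on the space $H^{11/4}\times H^{5/2}\times H^{9/4}\times H^2$ of $2\pi$-periodic functions of $\varphi$. The domain of the linear part has one quarter of a derivative more. Rescaling $\xi$ fixes the coefficient of $U_\varphi$, after which the nonlinear and parameter-dependent terms map this domain smoothly into itself.

On the mode $e^{in\varphi+\nu\xi}$ the linear part has the symbol $P_n(\nu)$, with
\[
P_n(iy)=-\sigma(y)+ic(nk-y).
\]
At $(\alpha_0,k_0)$ and for $c>0$, the only imaginary roots are $\nu=ink_0$ with $n=\pm1,\pm2$. They are simple, since $P_n'(ink)=-c+i\sigma'(nk)$. Outside a bounded set of $(y,n)$ we have $|P_n(iy)|\ge(y^4+|n|)/K$. Cramer's rule then bounds the resolvent by $K/|y|$ for large real $y$. The resolvent is compact, so the rest of the spectrum is at a positive distance from the imaginary axis.

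These are the hypotheses of the center manifold theorem in Hilbert spaces \cite[Chap.~2]{HI}. It gives a four-dimensional locally invariant manifold, of any prescribed finite smoothness, which contains all small bounded solutions and is equivariant under shifts of $\varphi$.

Take as coordinates the components $a_1e^{ik\xi}$ and $a_2e^{2ik\xi}$ along the critical eigenvectors of the modes $n=1,2$. Projecting the nonlinearity gives
\[
(-c+iv_0)\,\partial_\xi a_1=\varepsilon a_1+4k^2\bar a_1a_2,\qquad
(-c-2iv_0)\,\partial_\xi a_2=-m\varepsilon a_2-k^2a_1^2,
\]
up to equivariant terms of third order in $(\varepsilon,a_1,a_2)$. Put
\[
a_1=\frac{\varepsilon A}{2k^2},\quad a_2=\frac{\varepsilon B}{4k^2},\quad \gamma=\frac{c}{v_0},\quad
\tau=-\frac{\gamma\,\varepsilon\,\xi}{(\gamma^2+1)v_0},\quad
\beta=\frac2{\gamma^2},\quad 1+\delta=m\,\frac{\gamma^2+1}{\gamma^2+4}.
\]
With a dot for $d/d\tau$, and up to $O(\varepsilon)$,
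\[
\dot A=(1+i/\gamma)(A+\bar AB),\qquad \dot B=-(1+\delta)(1-2i/\gamma)(B+A^2/m).
\]
We remove the phase symmetry with variables of the type used in Ref.~\cite{VR}:
\[
R=|A|^2/m,\qquad u-1-iV/\gamma=(1+i/\gamma)\bar AB/A .
\]
Then $\dot A/A=u+i(1-V)/\gamma$, and
\begin{equation}
\begin{aligned}
\dot u&=\beta V^2+\delta\beta V+(1+\delta)\,[\,1-u-(1+\beta)R\,],\\
\dot V&=(1-\delta-2u)V+2\delta(1-u)-(1+\delta)R,\\
\dot R&=2uR .
\end{aligned} \label{ode}
\end{equation}
The exact reduced system differs from (\ref{ode}) by $O(\varepsilon)$, with derivatives. We use $(\mu,\delta)$ as parameters, so that varying $\delta$ at fixed $\mu$ means varying $c$.

System (\ref{ode}) has constant divergence $-2\delta$. Its equilibria $(u,V,R)$ include
\[
X_s=(0,1,1),\qquad X_d=X_s+\frac{\mu(\gamma^2+1)}2\Big(0,\,1,\,\frac{1-\delta}{1+\delta}\Big).
\]
They are hyperbolic in the range used in Step 5, so they persist for small $\varepsilon$. The solution $f_s$ lies on the center manifold. Hence the continuation of $X_s$ is exactly the static pattern, and its phase does not rotate.

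In general the local wave number is
\begin{equation}
k+\frac{\varepsilon(V-1)}{(\gamma^2+1)v_0}+O(\varepsilon^2). \label{kloc}
\end{equation}
Thus $X_d$ gives a function of $kx+\Delta(x-ct)$ alone. Its cells are asymmetric, because $\bar AB/A=-(\gamma+iV)/(\gamma+i)$ is not real. This is the drifting pattern in (b).

\medskip\noindent\emph{2. The Hopf-zero point.}
At $\mu=\delta=0$ we have $\gamma=\sqrt2$ and $X_s=X_d$. Define $Y=V-R$ and $z$ by
\[
R-1=\tfrac72z+\tfrac17(2u-4Y),\qquad V-1=\tfrac72z+\tfrac17(2u+3Y).
\]
The linearized flow is $\dot u=-u+2Y$, $\dot Y=-4u+Y$, $\dot z=0$. It is a rotation $\dot w=i\sqrt7\,w$ in a complex coordinate with $|w|^2=\frac{72}{2401}(2u^2-uY+Y^2)$. The exact equation for $z$ is
\[
\dot z=\tfrac2{49}\big[6u(R-1)-8u(V-1)-2(V-1)^2\big].
\]
Over one rotation, the averages of $u^2$, $uY$, $Y^2$ and $2u^2-uY+Y^2$ are in the ratios $2:1:4:7$. The averaged quadratic system is therefore
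\begin{equation}
\dot z=-z^2-2|w|^2,\qquad \frac{d|w|^2}{d\tau}=2z|w|^2. \label{avg}
\end{equation}
The second equation follows from the first because the divergence is zero.

For nearby parameters, real or complex, tilt the $z$ axis so that it passes through $X_s$ and $X_d$. Put the origin at their midpoint and rescale $z$. Since the field is quadratic, it becomes
\begin{equation}
\begin{aligned}
\dot z&=F_1(z,\mathbf w)=q^2-z^2+\mathcal L\,\mathbf w,\\
\dot{\mathbf w}&=F_2(z,\mathbf w)=\Lambda\mathbf w+(q^2-z^2)\,\mathbf b+\mathcal N\,\mathbf w .
\end{aligned} \label{aff}
\end{equation}
Here $\mathbf w\in\mathbb C^2$ equals $(w,\bar w)$ for real solutions, and $\Lambda=\mathrm{diag}(i\sqrt7,-i\sqrt7)$. The row $\mathcal L$ and the matrix $\mathcal N$ are affine in $(z,\mathbf w)$ and are $O(|z|+|\mathbf w|+|\mu|+|\delta|)$. All coefficients are analytic in $(\mu,\delta)$. The points $X_s$ and $X_d$ lie at $\mathbf w=0$ and $z=-q$, $z=q$ respectively, with
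\[
q=\tfrac3{14}\,\mu\,\big(1+O(|\mu|+|\delta|)\big).
\]

\medskip\noindent\emph{3. An arithmetic obstruction.}

\begin{lemma}\label{l1}
Let $\delta=0$. There are arbitrarily small complex $\mu\ne0$ for which (\ref{ode}) has no analytic invariant curve through $X_s$ tangent to the eigenvector of the small eigenvalue.
\end{lemma}

\noindent\emph{Proof.} For $\delta=0$ we have $\mu=2(1-\beta)/(2+\beta)$. The eigenvalues at $X_s$ solve $\lambda^3+(1+6\beta)\lambda=2(1-\beta)$. We use the small eigenvalue $\lambda$ as parameter, so that $\beta=(2-\lambda-\lambda^3)/(6\lambda+2)$, and we put $\kappa=1/\lambda$. The three eigenvalues are $\lambda$, $n\lambda$ and $-(n+1)\lambda$ when
\begin{equation}
7\kappa^3+(n^2+n+1)\kappa+3(n^2+n)=0. \label{cubic}
\end{equation}

Take $n=p-1$ with $p$ a large prime. The cubic is increasing on $\mathbb R$, and its real root lies in $(-3,-20/7)$ once $n^2+n>1344$. A rational root would belong to $\frac17\mathbb Z$, so the cubic is irreducible over $\mathbb Q$. Its two non-real roots tend to infinity with $n$, and the corresponding $\mu$ tend to zero. By Hensel's lemma the cubic also has a root in the $p$-adic integers $\mathbb Z_p$ that is divisible by $p$ but not by $p^2$.

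Suppose that the invariant curve exists for a non-real root. Parametrize it by $y$ with $\dot y=\lambda y$, and write $[\,\cdot\,]_j$ for the coefficient of $y^j$. Set
\[
\theta=y\frac{d}{dy},\quad I=VR,\quad \psi=\frac{\theta R}{R},\quad
g=-2\beta\kappa^2=\frac{1+\kappa^2-2\kappa^3}{3+\kappa},\quad G=g-2\kappa^2 .
\]
Then $R(0)=I(0)=1$ and $[R]_1\ne0$, and (\ref{ode}) says that the following two series vanish:
\[
E_1=\theta\psi+\kappa\psi-2\kappa^2-GR+gI^2/R^2,\qquad E_2=\theta I-\kappa(I-R^2).
\]
At order $y^j$ this is a linear system for $([R]_j,[I]_j)$. Its right side is a polynomial in the lower coefficients, and its matrix is
\begin{equation}
\begin{pmatrix}j^2+\kappa j-G-2g&2g\\2\kappa&j-\kappa\end{pmatrix}, \label{mat}
\end{equation}
with determinant $(j-1)(j-n)(j+n+1)$.

If we normalize $[R]_1=1$, the coefficients below order $n$ lie in $\mathbb Q(\kappa)$. The singular system at order $n$ is solvable over $\mathbb C$, hence also over $\mathbb Q(\kappa)$. By irreducibility we may now replace $\kappa$ by the $p$-adic root. We obtain a solution modulo $y^p$ with coefficients in $\mathbb Q_p$, and we show that this is impossible.

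Define
\[
Q=\tfrac12(\psi-2\kappa)^2-\frac{gI^2}{2R^2}-GR,\qquad \Gamma=2Q+4GR-2gI+gR^2 .
\]
Differentiating $Q$ gives, for arbitrary series $R$ and $I$ with constant term $1$, the identity
\begin{equation}
\theta(Q+gI)+\kappa\Gamma=(\psi-2\kappa)E_1+g\,(1-I/R^2)E_2 . \label{id}
\end{equation}

We next give an explicit solution to first order in $\kappa$. Let $W=y/(1-y)$, so that $\theta W=W(1+W)$. Put $\tilde R=R_0+\kappa R_1$ and $\tilde I=1+\kappa I_1$, where
\[
R_0=1+6W+6W^2,\qquad R_1=8W+2W^2-\tfrac56y,\qquad I_1=-12W-18W^2-12W^3 .
\]
Substitute these, using $g=\frac13-\frac\kappa9+O(\kappa^2)$ and $y(R_0-1)=6W^2$. One finds $\theta I_1=1-R_0^2$, so $E_2=O(\kappa^2)$. One also finds
\[
Q=-\tfrac12+\kappa Q_1+O(\kappa^2),\qquad \Gamma=\Gamma_0+\kappa\Gamma_1+O(\kappa^2),
\]
with
\[
Q_1=\tfrac16-8W,\qquad \Gamma_0=\tfrac13(R_0^2+4R_0-5),\qquad
\Gamma_1=4W+\tfrac{110}3W^2+40W^3+4W^4-\tfrac53y .
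\]
These satisfy
\begin{equation}
\theta(Q_1+I_1/3)+\Gamma_0=0. \label{first}
\end{equation}
By (\ref{id}), $E_1=O(\kappa^2)$ as well. All these series have coefficients in $\mathbb Z_p$, so $(\tilde R,\tilde I)$ is a solution modulo $p^2$ at every order in $y$.

We now compare it with the supposed exact solution. Rescale $y$ so that $[R]_1=[\tilde R]_1$. The equation $E_2=0$ then gives $[I]_1\equiv[\tilde I]_1$ modulo $p^2$. For $2\le j\le p-2$, the determinant of (\ref{mat}) is congruent to $j(j^2-1)$ modulo $p$ and is a unit. By induction, the exact coefficients of these orders lie in $\mathbb Z_p$ and agree with those of $(\tilde R,\tilde I)$ modulo $p^2$.

At $j=n$, a nonzero kernel vector of (\ref{mat}) has a nonzero first component. We may therefore choose $[R]_n=[\tilde R]_n$. Since $n-\kappa$ is a unit, $E_2=0$ gives $[I]_n\equiv[\tilde I]_n$ modulo $p^2$. Beyond order $n$ we use the coefficients of $(\tilde R,\tilde I)$.

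For the resulting series, $E_1$ and $E_2$ are $O(y^p)$ and are divisible by $p^2$. Take the coefficient of $y^p$ in (\ref{id}). Since $\psi$ and $1-I/R^2$ vanish at $y=0$, the right side gives $-2\kappa[E_1]_p$, which is divisible by $p^3$. On the left side $\theta$ supplies a factor $p$, as in the definition of the Cartier operator, so we need $Q+gI$ and $\Gamma$ only modulo $p^2$. Using (\ref{first}), we get $\kappa^2[\Gamma_1]_p\equiv0$ modulo $p^3$. Hence $p$ divides $[\Gamma_1]_p$.

But $[W^j]_p=\binom{p-1}{j-1}\equiv(-1)^{j-1}$ modulo $p$. Therefore
\[
[\Gamma_1]_p\equiv4-\tfrac{110}3+40-4=\tfrac{10}3\not\equiv0\pmod p,
\]
a contradiction. \hfill$\square$

\medskip\noindent\emph{4. The direct connection is broken.}

\begin{lemma}\label{l2}
There is an integer $K_0\ge2$ with the following property. For small real $\mu\neq0$ and real $|\delta|\le|\mu|^{K_0}$, the one-dimensional invariant manifolds of $X_s$ and $X_d$ in (\ref{aff}) are graphs over the two halves of the segment between $-q$ and $q$. They reach the plane $z=0$ at different points.
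\end{lemma}

\noindent\emph{Proof.} We construct an analytic function $C(\mu,\delta)$ that is not identically zero on $\delta=0$. We then show that it vanishes whenever the two manifolds meet.

Let $J$ be a large integer, let $r=\sqrt7/(2J-1)$, and allow complex parameters with $|\mu|+|\delta|<r^{10}$. Constants will not depend on $J$. We solve
\begin{equation}
F_1(z,h)\,h'=F_2(z,h)+C\,(z^2-q^2)^J \label{mod}
\end{equation}
for a function $h(z)\in\mathbb C^2$ and a constant $C\in\mathbb C^2$. When $C=0$, this says that the graph of $h$ is invariant. The extra unknown compensates for the index of $z^2\partial_z+\Lambda$ on analytic functions \cite{Mal}. We use the norms
\[
\|h\|=\sum_j|h_j|r^j,\qquad \|(h,C)\|_*=\|h\|+r^2\|h'\|+|C|r^{2J}.
\]

Consider first the linear map $(h,C)\mapsto z^2h'+\Lambda h+Cz^{2J}$. With $\hat h_j=h_jr^j$, each component of its term of order $j\ne2J$ has the form
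\[
\sqrt7\,\Big(\frac{j-1}{2J-1}\,\hat h_{j-1}\pm i\hat h_j\Big).
\]
To invert it, solve the orders $j<2J$ upward and the orders $j>2J$ downward. The order $2J$ then determines $C$. In both recursions, a product of $l$ consecutive multipliers has modulus at most $\prod_{j=1}^l\big(1+j/(2J-1)\big)^{-1}$. The sum of these bounds over $l$ is $O(\sqrt J)$. The term $r^2\|h'\|$ is controlled by the equation itself. Hence the inverse has norm at most $Kr^{-1/2}$.

Let $h_*=O(z^2)$ be the polynomial of degree five that solves the invariance equation at $\mu=\delta=0$ up to $O(z^6)$. It exists because $\Lambda$ is invertible. On the ball $\|(h-h_*,C)\|_*\le r^{7/4}$, the terms of (\ref{mod}) outside the above linear map have Lipschitz constant $O(r^{3/4})$. The residual at the center of the ball is $O(r^6)$. The contraction principle gives a unique solution $(\tilde h,C)$ in the ball. It is analytic in $(\mu,\delta)$ and satisfies
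\begin{equation}
\|(\tilde h-h_*,C)\|_*\le Kr^5. \label{small}
\end{equation}
Put $D=q^2-z^2$. At $z=\pm q$, Eq.~(\ref{mod}) reads $(\Lambda+O(r))\tilde h=0$, so $\tilde h(\pm q)=0$. The maximum principle then gives $|\tilde h|\le K|D|$ on $|z|\le r$.

If $C(\mu,0)$ vanished identically, the graph of $\tilde h$ would be an analytic invariant curve through $X_s$ for all small complex $\mu$. Its tangential eigenvalue would be $O(r)$, hence the small one. This contradicts Lemma~\ref{l1}. So $C(\mu,0)$ vanishes at most to finite order at $\mu=0$. Consequently there is $K_0$ such that $C(\mu,\delta)\ne0$ for small $\mu\ne0$ and $|\delta|\le|\mu|^{K_0}$.

Now let the parameters be real, with $|\delta|\le|\mu|$. Only $q^2$ appears in (\ref{aff}), so we may take $q>0$. Near $z=-q$, the one-dimensional manifold is an analytic graph $h^-$ with slope $O(q)$. As long as $|h^-|\le K|D|$, we have $F_1(z,h^-)=D\,(1+O(|z|+q))$. The difference $d=h^--\tilde h$ then satisfies
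\begin{equation}
D\,d'=\big(\Lambda+O(|z|+q)\big)d+O(|C||D|^J). \label{diff}
\end{equation}
It vanishes to order $J$ at $-q$. Indeed, a leading Taylor coefficient of order $j<J$ would lie in the kernel of $2qj-\Lambda+O(q)$, which is invertible.

We continue $h^-$ along the orbits $z=q\tanh(q\tau+i\phi)$, $\tau\le0$, of $\dot z=D$. They start at $-q$ and foliate the half-disc $|z|<r$, $\mathrm{Re}\,z\le0$, which is backward invariant. On them $|D|=q^2/(\sinh^2q\tau+\cos^2\phi)$ is increasing. For $\tau_1\le\tau\le0$,
\[
\int_{-\infty}^{\tau}|D|\le\frac\pi2|D(\tau)|^{1/2},\qquad
\int_{\tau_1}^{\tau}(|z|+q)\le K\Big(1+\log\frac{|D(\tau)|}{|D(\tau_1)|}\Big).
\]
The first bound follows from $\sinh^2q\tau_1\ge\sinh^2q\tau+q^2(\tau-\tau_1)^2$. For the second, note that $(\log D)^{\textstyle\cdot}=-2z$, that each orbit stays in one quadrant, and that the time spent in $|z|<q/2$ is $O(1/q)$.

The matrix $\Lambda$ is skew-Hermitian. The amplification in (\ref{diff}) between $\tau_1$ and $\tau$ is therefore at most $K|D(\tau)/D(\tau_1)|^K$. For $J\ge K+1$, Gronwall's inequality and (\ref{small}) give
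\[
|d|\le K|C||D|^{J-1/2}\le Kr^2|D| .
\]
This improves on the bound assumed for $h^-$, so the continuation covers the half-disc, and $|h^--h_*|\le Kr^4$ there. The same argument, with time reversed, extends the graph $h^+$ from $z=q$ to the right half-disc.

Suppose that $h^-(0)=h^+(0)$. By uniqueness for the invariance equation, the two graphs agree near $0$, hence along the imaginary diameter. They form one analytic solution $h$ on $|z|<r$ with $|h-h_*|\le Kr^4$. Repeat the first construction with $2J$ in place of $J$, so that the radius is slightly below $r/2$. By Cauchy's estimates, $(h,0)$ lies in the new ball of uniqueness. The new function $C$ therefore vanishes at $(\mu,\delta)$. Choosing $K_0$ for this second function proves the lemma. \hfill$\square$

\medskip\noindent\emph{5. The return to the static cells.}
Fix a small $\mu\neq0$ and let $|\delta|\le|\mu|^{K_0}$. Put $\eta=|\mu|^{M}$, with a fixed $M>4K_0$. A polynomial normal form transformation makes (\ref{aff}) invariant under rotations of $w$ up to any prescribed order in $(z,w,\mu,\delta)$. Rescale $z=qZ$, $w\to qw$ and $s=q\tau$, and write $H=|w|^2$. By (\ref{avg}),
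\begin{equation}
\frac{dw}{ds}=\Big(i\Omega+\frac a2\Big)w+O(\eta),\qquad \frac{dZ}{ds}=b+O(\eta), \label{nf}
\end{equation}
where $\Omega$, $a$ and $b$ are real functions of $(H,Z)$ with
\[
\Omega=\sqrt7/q+O(1),\qquad a=2Z+O(q),\qquad b=1-Z^2-2H+O(q).
\]
The errors are bounded in $C^1$ on bounded sets. For small $\varepsilon$, the $O(\eta)$ terms also absorb the corrections to (\ref{ode}).

Let $\rho(H,Z)=1+O(q)$ be the normalized Jacobian of the transformation, averaged over rotations. Put $\hat\delta=2\delta/q$. The constant divergence of (\ref{ode}) gives
\[
\partial_H(\rho Ha)+\partial_Z(\rho b)=-\hat\delta\rho+O(\eta).
\]
Define
\[
\chi=\frac1H\int_0^H\rho b\,dH=1-Z^2-H+O(q),\qquad \bar\rho=\frac1H\int_0^H\rho\,dH=1+O(q).
\]
Then $H\chi_H=\rho b-\chi$ and $\chi_Z=-\rho a-\hat\delta\bar\rho+O(\eta)$. Hence
\begin{equation}
\frac{d\chi}{ds}=-a\chi-\hat\delta\,\bar\rho\,b+O(\eta). \label{chi}
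\end{equation}
The surface $\chi=0$ is close to the unit sphere, with $X_s$ near its south pole and $X_d$ near its north pole.

At either equilibrium $(w_*,Z_*)$ we have $w_*=O(\eta)$. The derivative of $|w-w_*|^2-(Z-Z_*)^2$ along the flow is
\[
2Z_*\big[\,|w-w_*|^2+2(Z-Z_*)^2\,\big],
\]
up to a small relative error, in a ball whose radius does not depend on $\mu$. An orbit that remains in this ball therefore converges to the equilibrium. The eigenvalues are close to $-2Z_*$ and $Z_*\pm i\Omega$. We fix $H_0$ and $\chi_0$ much smaller than the squared radius of the ball.

Follow the branch of the unstable manifold of $X_s$ on which $Z$ increases. It keeps $|w|\le K\eta$ up to the time $s_1$ at which $Z=1/2$. From then on $1/2\le Z\le3/2$, as long as $H\le H_0$.

We claim that $H$ reaches $H_0$. Take first $\varepsilon=0$. If the claim failed, the orbit would converge to $X_d$ and would be a branch of its one-dimensional stable manifold. It could not be the outer branch, which by Step 4 extends to $|z|=r$. It would also cross the plane $z=0$ of (\ref{aff}) only once, since there $\dot z=q^2(1+O(\sqrt{H_0}))$. The two graphs of Lemma~\ref{l2} would then meet, which is excluded. The level $H_0$ is crossed transversally, and $\delta$ ranges over a compact interval. The claim therefore persists for small $\varepsilon$.

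Before this crossing we have $1/2\le a\le4$. Growth from $|w|\le K\eta$ thus takes a time of at least $\frac12\log(1/\eta)-K$. By (\ref{chi}), $\chi$ has decayed to $O(\eta^{1/4}+|\hat\delta|)$ by then. The orbit next follows the sphere and crosses $Z=0$ transversally, at a time that we now call $s=0$. As $\mu\to0$,
\begin{equation}
(Z,H)\to(-\tanh s,\ \sech^2s) \label{lim}
\end{equation}
locally uniformly in $s$. Integrating (\ref{chi}) from $s_1$ and using dominated convergence, we get
\[
\chi(0)=\hat\delta\Big(\int_{-\infty}^0\sech^4s\,ds+o(1)\Big)+O(\eta^{1/4})
=\hat\delta\Big(\frac23+o(1)\Big)+O(\eta^{1/4}).
\]

For $s>0$, follow the orbit as long as it stays in the shell $|\chi|\le\chi_0$. There $b=2\chi-(1-Z^2)+O(q)$. The orbit therefore enters the ball around $X_s$ in a bounded time, and it stays in that ball until it leaves the shell. An exit can occur only when $a\le-1/2$, so it is transversal by (\ref{chi}). It follows that the sets $\mathcal E_\pm$ of values of $\delta$ for which the orbit exits through $\chi=\pm\chi_0$ are open and disjoint.

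Up to the exit time,
\[
\chi(s)\,e^{\int_0^sa}=\chi(0)-\hat\delta\int_0^s\bar\rho\,b\,e^{\int_0^{s'}a}\,ds'+O(\eta).
\]
At the endpoints $\delta=\pm|\mu|^{K_0}$ we have $\eta^{1/4}=o(|\hat\delta|)$, and $b\to-\sech^2s$ by (\ref{lim}). The right side divided by $\hat\delta$ is then at least $1/2$. Since the exponential on the left decays, the orbit must exit, and it does so with the sign of $\hat\delta$. One endpoint thus lies in $\mathcal E_+$ and the other in $\mathcal E_-$.

By connectedness, some $\delta$ lies in neither set. Its orbit remains in the ball around $X_s$, so it is homoclinic. Along it $\partial_\xi\arg A$ decays exponentially at both ends, which gives the limiting phases $\phi_\pm$. This proves (a). The choice of $\varepsilon_0$ used only compactness in $\delta$, so it is locally uniform in $\mu$.

For (b), the core is the stay near $X_d$, which lasts at least $\frac12\log(1/\eta)-K$ in the variable $s$. The first wall is the passage along the axis, where $(Z,H)\to(\tanh s,0)$ after a shift of $s$. The second wall is (\ref{lim}). By (\ref{kloc}) and the coordinates of Step 2, the local wave number is
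\[
k+\Delta\Big[\frac{1+Z}2+\frac{\sqrt{2H}}3\cos\vartheta+o(1)\Big],\qquad \vartheta=\arg w+\text{const}.
\]
Finally $ds/d\xi=-\mathrm{sgn}(\mu)(1+o(1))/\ell$, and $d\tau/dt=\frac23\varepsilon(1+o(1))$ at fixed $x$. This gives (\ref{walls}) and the stated frequency.

\medskip\noindent\emph{6. Rings and trains.}
Keep $\mu$ and $\varepsilon$ fixed. The homoclinic values of $\delta$ form a compact set that separates $\mathcal E_-$ from $\mathcal E_+$. Arbitrarily close to this set we can therefore find a closed interval $\mathcal I$ with one end in $\mathcal E_-$ and the other in $\mathcal E_+$.

Choose coordinates $(y^u,y^s)\in\mathbb R\times\mathbb R^2$ near $X_s$ that straighten its local invariant manifolds, and fix a small $y_0>0$. For $\delta\in\mathcal I$ and small $y$, the flow over a fixed time $S_0$ carries $(y_0,y)$ once around the loop to a point $(\Pi^u,\Pi^s)(y,\delta)$ of the chart. The side of the stable manifold determines the exit from the shell. Hence $\Pi^u(0,\delta)$ has opposite signs at the two ends of $\mathcal I$.

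We now use Shilnikov's boundary value problem \cite[Chap.~2]{SSTC}. For every $S>0$ there is a unique orbit in the chart with $y^s(0)=\Pi^s$ and $y^u(S)=y_0$. It depends continuously on the data, and $y^u(0)$ and $y^s(S)$ tend to zero uniformly as $S\to\infty$. Let $\Theta$ be the integral of the local wave number over the length in $\xi$ covered by the two pieces of orbit. Consider the equations
\[
y-y^s(S)=0,\qquad \Pi^u(y,\delta)-y^u(0)=0,\qquad \Theta-2\pi N=0 .
\]
The local wave number lies between $k/2$ and $2k$, so $\Theta$ is comparable to $S_0+S$. For large $N$, take the box formed by a small square in $y$, the interval $\mathcal I$, and a suitable interval of values of $S$ proportional to $N$. Each scalar equation has opposite signs on the corresponding pair of faces. The Poincar\'e-Miranda theorem gives a solution.

The first two equations close the orbit in $(u,V,R)$. The third makes $Ae^{ik\xi}$ and $Be^{2ik\xi}$ periodic, with $N$ cells per period. The orbit makes a single excursion of duration $S_0$ and otherwise stays near $X_s$. This proves (c).

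Part (d) follows from the theorem of Shilnikov and Tresser \cite{ShT}. Suppose that a smooth three-dimensional flow has an orbit homoclinic to an equilibrium with eigenvalues $\lambda$ and $-\varrho\pm i\omega$, where $0<\varrho<\lambda$ and $\omega\ne0$. Then every neighborhood of that orbit contains suspended horseshoes. At $X_s$ we have $\lambda=2+o(1)$ and $\varrho=1+o(1)$, so the theorem applies. The non-periodic orbits in a horseshoe are the required trains. \hfill$\square$

\paragraph{Comparisons with simulations and experiments - Discussion}

The solutions combine two of the tertiary behaviors simulated in Ref.~\cite{Brunet}. At the oscillating wall, oscillations grow on top of drifting cells and then decay on top of static ones. Here both belong to one permanent structure, which can be arbitrarily short compared with the ring. Its speed tends to $c_0\simeq0.759$ and remains finite as the cell amplitude vanishes. By (b), the cells inside it drift at
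\[
V_d=\sqrt{5/2}\;\big[2\sigma(k)+\sigma(2k)\big]\,(1+o(1)).
\]
This is linear in the distance of the background from the drift threshold. It differs from the square-root behavior reported for extended drifting states \cite{Brunet}, because the domain selects its own wave number.

The sign of $\mu$ decides which experimental feature appears. For $\mu>0$ the oscillating wall trails, so a fixed observer sees a wake after the domain has passed. The drifting cells are then compressed and move in the same direction as the domain. For $\mu<0$ they are dilated and move against the domain, as in the liquid columns \cite{BFL}, but the oscillating wall leads. In both cases neighboring cells oscillate almost in phase. The period-doubled oscillations and amplitude holes of Ref.~\cite{Brunet} lie outside the present analysis.

The theorem concerns existence only. At Bloch wave number $1/\sqrt2$, the linearization about $f_s$ is a small perturbation of an operator with the simple eigenvalue $\frac14-\frac4{25}=\frac9{100}$. The static background is therefore linearly unstable, and a direct simulation is not expected to settle on these solutions. The suggestion in Ref.~\cite{Brunet} that only extended drifting states are \emph{stable} is not refuted. We do not know whether the domains continue to the finite amplitudes at which the background is stable.

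In conclusion, the SKS equation contains sustained propagating domains of drifting cells, on the line and on every sufficiently large ring of cells, as well as disordered trains of them. Their speed, wall profiles and oscillation frequency follow from the equation with no adjustable coefficient. These formulas also provide a starting point for a numerical continuation toward smaller $\alpha$, where stability could be tested.

\end{document}
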